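\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cald{\mathcal{D}}
\def\calk{\mathcal{K}}
\def\calm{\mathcal{M}}
\def\caln{\mathcal{N}}
\def\cals{\mathcal{S}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title[Dehn surgery and rational homology cobordism]{Chern-Simons filtrations, Dehn surgery, and rational homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the surgeries on a positive torus knot with rational slope between zero and the Owens-Strle bound are linearly independent in the rational homology cobordism group. They remain so modulo the 3-manifolds which bound definite 4-manifolds of both signs, and in this quotient every other non-zero surgery vanishes. An interval of independent slopes is also obtained for each knot with $\nu^\sharp>0$.
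\end{abstract}
\maketitle

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

Furuta \cite{Furuta} and Fintushel and Stern \cite{FS90} showed that the positive $\frac1n$ surgeries on a right-handed torus knot $T_{p,q}$ are linearly independent in the homology cobordism group. Hedden and Kirk carried the argument over to certain rational homology spheres.

\medskip

\noindent{\bf Theorem} ({\bf Hedden-Kirk} \cite[Theorem 1]{HK}){\bf .} {\em Let $p,q,d>1$ be odd and pairwise coprime. Then the manifolds $S^3_{d/(d^k-1)}(T_{p,q})$, $k\gg0$, are linearly independent in $\Theta^3_{\Z/2}$.}

\medskip

Their more general statement \cite[Theorem 3.3]{HK} also fixes an odd numerator $d$, and requires each denominator to exceed the previous one by a factor of roughly $d$. We remove the restrictions on parity, numerators and denominators, replace $\Theta^3_{\Z/2}$ by the rational homology cobordism group $\Theta^3_\Q$, and find the natural range of slopes.

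Let $\cald\subset\Theta^3_\Q$ be the subgroup of classes which bound both a positive definite and a negative definite 4-manifold. It contains all lens spaces. For coprime $p,q\ge2$, define $0<q^*<p$ and $0<p^*<q$ by $qq^*\equiv1$ mod $p$ and $pp^*\equiv 1$ mod $q$, and put
$$m(p,q)=pq-\max\Big\{\frac{p}{q^*},\frac{q}{p^*}\Big\}.$$
Owens and Strle \cite{OS} proved that this is the least positive slope at which surgery on $T_{p,q}$ bounds a negative definite 4-manifold.

\medskip

\noindent{\bf Theorem 1.} {\em Let $p,q\ge2$ be coprime. The manifolds
$$S^3_r(T_{p,q}),\qquad r\in\Q,\quad 0<r<m(p,q),$$
are linearly independent in $\Theta^3_\Q/\cald$, and hence in $\Theta^3_\Q$. For every other non-zero rational $r$, the manifold $S^3_r(T_{p,q})$ lies in $\cald$.}

\medskip

In particular, those with odd numerator are independent in $\Theta^3_{\Z/2}$. The interval contains all the slopes of \cite[Theorem 3.3]{HK}. Surgery with slope $m(p,q)$ is rational homology cobordant to a lens space, and for $q=p+1$ it bounds a rational homology ball, so the endpoint cannot in general be included even in $\Theta^3_\Q$. For example, the surgeries on the trefoil with $0<r<4$ are independent, and the $4$ surgery is zero. We make no claim about relations inside $\cald$.

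For other knots, Nozaki, Sato and Taniguchi \cite{NST} proved that the positive $\frac1n$ surgeries on $K$ are independent, also in $\Theta^3_\Q$, if $S^3_1(K)$ has negative Fr{\o}yshov invariant. Baldwin and Sivek \cite{BS2} showed that this hypothesis holds when their concordance invariant $\nu^\sharp(K)$ is positive. These results concern integer homology spheres. Under the second hypothesis we obtain a whole interval of slopes.

\medskip

\noindent{\bf Theorem 2.} {\em If $\nu^\sharp(K)>0$, then the manifolds $S^3_r(K)$, with $r$ rational and $0<r\le\nu^\sharp(K)$, are linearly independent in $\Theta^3_\Q/\cald$.}

\medskip

By \cite{BS1}, this applies to a quasipositive knot of slice genus $g_4>0$ with $0<r\le 2g_4-1$, and to an alternating knot of signature $\sigma<0$ with $0<r\le|\sigma|-1$.

The growth condition in \cite{HK} serves to make a moduli space compact. To dispense with it one needs Floer theory, and then the difficulty is that a cobordism between rational homology spheres can carry obstructed reducible instantons; see \cite{DME}. We avoid these by forming the connected sum with $S^1\times\Sigma$, for a surface $\Sigma$ of large genus. In genus one this is the framed theory of Kronheimer and Mrowka \cite{KM1}. Large genus lets the flat moduli space of $\Sigma$ stand in for $BSO(3)$, so that the reducibles we want to count remain visible. A linear relation among surgeries gives a cobordism from several copies of one surgery to itself. Iterating it produces a Floer cycle, and we reach a contradiction by evaluating a relative invariant on this cycle in two ways.

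Several ingredients are borrowed. The Chern-Simons filtration is due to Fintushel and Stern \cite{FS92}, and its strict decrease across simply connected cobordisms is central to the work of Daemi \cite{Daemi} and to \cite{NST}. Iterating a cobordism goes back to Taubes \cite{Taubes}. The use of a class of square $-2$ comes from \cite{FS84}, and vectors which are shortest in their class modulo $2$ play a similar role for Fr{\o}yshov \cite{Froyshov}. Donaldson's orientation theorem \cite{D87} lets us ignore 2-torsion, as it did in his diagonalization theorem.

\section{Filtered complexes and instantons}

\subsection{Conventions}\label{conventions}

Manifolds are smooth and oriented, and {\em negative definite} means $b^+=0$. Throughout, $Y$ is a rational homology sphere with a fixed metric, and $\theta$ is its trivial connection. Boundary components of 4-manifolds are completed to cylindrical ends.

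We use $U(2)$ bundles $E$, connections with fixed determinant, and gauge transformations of determinant one. The terms {\em flat} and {\em instanton} refer to the trace-free part $F_0$ of the curvature. A connection is {\em reducible} if its stabilizer is larger than $\pm1$. Its {\em charge} is $\kappa=\frac1{8\pi^2}\int\Tr(F_0\wedge F_0)$, and its {\em energy} is $\frac1{8\pi^2}\int|F_0|^2$. These agree for instantons, and a bubble has energy at least $1$. Thus $\kappa$ is one quarter of the Pontryagin charge of \cite{HK}.

Let $\Sigma$ be a closed surface of genus $g\ge1$ with a $U(2)$ bundle of degree one. Every product with $\Sigma$ carries the pullback bundle. Let $\caln$ be the moduli space of flat connections on $\Sigma$, a closed oriented manifold of dimension $6g-6$. Put $Z=S^2\times\Sigma$. Charges on $Z$ are integers, and the moduli space of charge zero is $\caln$. It is regular, since $H^2(Z;\ad)=0$ at each of its points.

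We use the following known results. For (F1)--(F3) see \cite{D02,MMR} and \cite[Section 3]{KM2}, and for the representatives of cohomology classes see \cite[Section 2]{KM95}.

\begin{enumerate}
\item[(F1)] If all ends are modelled on rational homology spheres and all limits are $\theta$, the index is $8\kappa-3(1-b_1+b^+)$. Indices add under gluing along a non-degenerate irreducible limit. Gluing along $\theta$ adds a further $3$.

\item[(F2)] The connection $\theta$ is non-degenerate, and hence isolated among flat connections. There is $\delta_Y\in(0,\frac14)$ such that instantons on a half-cylinder over $Y$, with limit $\theta$ and energy less than $\delta_Y$, decay exponentially with uniform constants.

\item[(F3)] If $E$ has odd degree on a surface in a connected 3-manifold, then arbitrarily small holonomy perturbations define a Floer complex. Cobordisms between such bundles, possibly with several incoming ends, give chain maps. One may cut down their moduli spaces by zero sets representing $\mu$ of a surface, and by loci where two sections of $\ad E_x\otimes\C$ are dependent, which represent $c_2(\ad E_x\otimes\C)$. Up to homotopy the maps do not depend on the metric, perturbation and sections used on the cobordism. When pieces are joined along sufficiently long necks, zero-dimensional counts compose.

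\item[(F4)] Near a compact set of pairs of regular solutions, the second of which is irreducible, the moduli space of a connected sum with thin neck is $(\widetilde\calm_1\times\widetilde\calm_2)/SO(3)$. Here tildes denote based moduli spaces. Away from the neck, a glued solution is close to the original ones \cite[Section 7.2]{DK}, \cite[Chapter 4]{D02}.

\item[(F5)] On a closed 4-manifold with a homology orientation, a splitting $E=L_1\oplus L_2$ orients the determinant line by means of the complex structure on the off-diagonal part. Two splittings whose classes $c_1(L_2)$ differ by torsion give the same orientation \cite[Section 3]{D87}.

\item[(F6)] If $p_1\in H^4(\caln;\Q)$ is the Pontryagin class of the base point fibration, then $\langle p_1^{g-1}\mu(\Sigma)^{g-1},[\caln]\rangle\ne0$ \cite{Thaddeus}. For $g=1$, $\caln$ is a point.
\end{enumerate}

For a solution of perturbed equations we compute the energy from the perturbed curvature. If the charge is bounded, the energy differs from it by an error which tends to zero with the perturbation. This is uniform in the lengths of the necks, since on a neck the equation is a gradient flow. A sequence of solutions whose perturbations tend to zero, and whose energies are bounded by a constant less than $1$, has a subsequence converging on compact sets to an instanton.

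\subsection{The filtered complex}

Put $Y^g=Y\#(S^1\times\Sigma)$, with the bundle trivial over the first summand. The boundary connected sum
$$P=([0,1]\times Y)\,\natural\,(D^2\times\Sigma)$$
is a cobordism from $Y$ to $Y^g$. On the end $Y$ of $P$ we always take the limit $\theta$, and use no perturbation.

Fix a small perturbation $\pi$ on $Y^g$ as in (F3). A {\em generator} $b$ is a critical point of the perturbed Chern-Simons functional, together with a choice of the charge $\kappa(b)$ of an extension over $P$. The possible charges form a coset of $\Z$. Define $\deg b$ to be minus the index of this extension, and define the {\em level} of $b$ to be the value of the perturbed functional,
$$\ell(b)=-\kappa(b)+\pi(b).$$
The generators span a $\Z$-graded Floer complex $C(Y^g)$ over $\Q$. Its differential $\partial$ has degree $-1$ and lowers the level. The level of a chain is the largest level of a generator occurring in it, and $\ell(0)=-\infty$.

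Call a flat connection on $Y^g$ {\em standard} if it is trivial on the summand $Y$. By (F2), the standard and non-standard flat connections form disjoint compact sets modulo gauge. For small $\pi$ each critical point is close to exactly one of these sets, and we call generators standard or non-standard accordingly.

\begin{lemma}\label{degrees}
There is $R>0$ such that, for each $\epsilon>0$ and all sufficiently small $\pi$, the following hold.
\begin{enumerate}
\item Every generator of degree $-1$ has level greater than $-R$.
\item If $b$ is standard, there is $\lambda\in\frac14\Z$ with $|\ell(b)-\lambda|<\epsilon$ and $\deg b\le8\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\deg b+8\kappa(b)$ depends only on the underlying critical point. It is bounded for small $\pi$ and critical points near a given flat connection, since the spectral flow between nearby Hessians is bounded by the nullity at that connection. The flat moduli space is compact, and (1) follows.

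Let $b$ be close to a standard flat connection $b_0$. As $b_0$ is irreducible on $\Sigma$, its holonomy around $S^1$ is central. So its adjoint extends to a flat $SO(3)$ connection $A$ on $P$ which is trivial on $Y$. Since $P\simeq Y\vee\Sigma$, the groups $H^0(P;A)$ and $H^2(P;A)$ vanish, and $H^1(P;A)$ injects into the cohomology of the boundary. The deformation complex of $A$, with small exponentially decaying weights, is therefore acyclic and has index zero.

By excision, any extension of $b_0$ has charge $-\lambda$ with $\lambda\in\frac14\Z$, and weighted index $-8\lambda$. Choose the extension with $-\lambda$ close to $\kappa(b)$. The weighted index is unchanged when the limit is moved to $b$, and removing the weight on the end $Y^g$ can only increase it. Hence $-\deg b\ge-8\lambda$.
\end{proof}

\subsection{Iterating a cobordism}

\begin{definition}
A {\em contraction} of $Y$ is a connected negative definite cobordism $W$ from $N\ge1$ copies of $Y$ to $Y$, such that $b_1(W)=0$ and $\pi_1(Y)\to\pi_1(W)$ is trivial for each incoming copy.
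\end{definition}

Fix a contraction $W$. Put $W_0=[0,1]\times Y$, and form $W_{j+1}$ by attaching a copy of $W_j$ to each incoming boundary component of $W$. Then $W_j$ is a negative definite cobordism from $N^j$ copies of $Y$ to $Y$, and $b_1(W_j)=0$.

Let $S$ be a 2-sphere with $N+1$ holes. In each of $W$ and $S\times\Sigma$ choose a properly embedded tree with one leaf on every boundary component. Remove regular neighborhoods of the trees and glue their frontiers. This gives a cobordism $W^g$ from $N$ copies of $Y^g$ to $Y^g$, and we use the same notation for other cobordisms. Filling the $N$ incoming holes of $S$ gives a disk, so
\begin{equation}\label{slide}
(P\sqcup\dots\sqcup P)\cup W^g\ \cong\ W\,\natural\,(D^2\times\Sigma)\ \cong\ W\cup_Y P.
\end{equation}

The trivial connection on $W$ has index $-3$. By (F1) and \eqref{slide}, a connection on $W^g$ from $(b_1,\dots,b_N)$ to $b'$, of charge $\kappa(b')-\sum\kappa(b_i)$, has index $\sum\deg b_i-\deg b'$. Counting such solutions of index zero thus gives a chain map of degree zero,
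$$w:C(Y^g)^{\otimes N}\to C(Y^g).$$

\begin{lemma}\label{drop}
There is $\eta>0$ such that, for each $\epsilon>0$ and all sufficiently small perturbations,
$$\ell(w(b_1,\dots,b_N))\le\begin{cases}\sum\ell(b_i)+\epsilon&\text{for all generators }b_i,\\ \sum\ell(b_i)-\eta&\text{if some $b_i$ is non-standard.}\end{cases}$$
\end{lemma}

\begin{proof}
The energy of a solution counted by $w$ is $\sum\ell(b_i)-\ell(b')$, up to an error tending to zero with the perturbations. This gives the first inequality.

If no $\eta$ gives the second, there is a sequence of solutions whose perturbations and energies tend to zero, and whose $i$th limit is non-standard for some fixed $i$. A subsequence converges on compact sets to a flat connection on $W^g$. Removing a tree does not change $\pi_1(W)$, so by the definition of a contraction this flat connection is standard on the $i$th end. Since the energies tend to zero, all slices along that end are eventually uniformly close to the flat moduli space. The path of slices is connected, so it stays near the standard part. Its limit is then standard, a contradiction.
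\end{proof}

Decrease $\eta$ so that $2\eta<\delta_Y$. For a generator $b$ with $\ell(b)>-\eta$, let $\calm(P;b)$ be the moduli space on $P$ with limits $\theta$ and $b$ and charge $\kappa(b)$. Make these spaces regular by a small perturbation in a collar of $Y^g$. By (F2), they can fail to be compact only by breaking along $Y^g$. Define chains of degree zero by
$$z_0=\sum_{\deg b=0,\ \ell(b)>-\eta}\#\calm(P;b)\,b,\qquad z_{j+1}=w(z_j,\dots,z_j).$$

\begin{prop}\label{cycle}
There is $k$ such that, for each $\epsilon>0$ and all sufficiently small perturbations, $\partial z_k=0$ and $\ell(z_k)<\epsilon$.
\end{prop}

\begin{proof}
Choose $k$ with $k\eta/2>R$. Given $\epsilon'>0$, small perturbations ensure that $\ell(z_0)\le\epsilon'$ and $\ell(z_{j+1})\le N\ell(z_j)+\epsilon'$. We may therefore assume that
$$\ell(z_j)<\min\{\epsilon,\eta/(2N)\}\quad\text{for }j\le k.$$

We claim that $\ell(\partial z_j)\le-\eta-j\eta/2$ for $j\le k$. If $\deg b'=-1$ and $\ell(b')>-\eta$, the coefficient of $b'$ in $\partial z_0$ counts the ends of the 1-manifold $\calm(P;b')$, and so is zero. This is the case $j=0$.

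Suppose the claim holds for some $j<k$. A generator occurring in $\partial z_j$ has degree $-1$ and level at most $-\eta$. It is non-standard, for otherwise Lemma \ref{degrees}(2) would give $\lambda\le-\frac14$ and degree at most $-2$. Now
$$\partial z_{j+1}=\sum\pm\, w(z_j,\dots,\partial z_j,\dots,z_j),$$
so Lemma \ref{drop} gives $\ell(\partial z_{j+1})\le\ell(\partial z_j)+\eta/2-\eta$. This proves the claim.

Thus $\ell(\partial z_k)<-R$, and $\partial z_k=0$ by Lemma \ref{degrees}(1).
\end{proof}

\subsection{Caps and concentration of energy}

\begin{definition}
A {\em rigid cap} for $Y$ is a simply connected negative definite 4-manifold $X$ with $\partial X=-Y$, together with a class $e\in H^2(X,\partial X)\subset H^2(X)$, such that $e\cdot e=-2$ and
$$e'\cdot e'<-2\quad\text{for all }e'\in e+2H^2(X)\text{ other than }\pm e.$$
\end{definition}

Cohomology is integral here, and the pairing on $H^2(X)$ is rational valued. Note that $e\not\equiv0$ mod $2$. Fix a rigid cap, a metric on it, a point $x\in X$, and a bundle $E$ with $c_1(E)=e$. Let $X_\tau$ be $X$ with a collar of length $\tau\le\infty$ attached.

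A reducible instanton of finite energy on $X_\infty$ gives a splitting $E=L_1\oplus L_2$. Its energy is $-\frac14e'\cdot e'$, where $e'=c_1(L_1)-c_1(L_2)\in e+2H^2(X)$. So there is exactly one of energy at most $\frac12$. Call it $A_0$. It has energy $\frac12$ and limit $\theta$.

By a {\em test} we mean a continuous gauge equivariant map $\sigma$ from the Sobolev space of connections on the compact manifold $X$ to $\Hom(\C^2,\ad E_x\otimes\C)$. It is {\em degenerate} at $A$ if $\sigma(A|_X)$ has rank less than $2$. It is {\em $\zeta$-degenerate} if $\sigma(A|_X)$ is at distance at most $\zeta$ from a map of rank less than $2$. By equivariance, every test is degenerate at a connection with stabilizer $U(1)$.

\begin{lemma}\label{tests}
There are tests $\sigma_1,\dots,\sigma_g$, for some $g\ge2$, with the following property. For each $\delta>0$ there are $\tau<\infty$ and $\zeta>0$ such that every instanton on $X_\tau$ at which all the tests are $\zeta$-degenerate has energy greater than $\frac12-\delta$.
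\end{lemma}

\begin{proof}
Let $\cals$ be the set of gauge equivalence classes of restrictions to $X$ of instantons on $X_\infty$ with energy at most $\frac12$ and arbitrary limit. It is compact by Uhlenbeck's theorem. By unique continuation \cite[Section 4.3]{DK}, its only reducible point is $a_0=[A_0|_X]$.

Suppose a sequence in $\cals$ converges to $a_0$. The corresponding instantons converge on compact sets to $A_0$. Since $A_0$ has the largest energy allowed, no energy is lost, and by (F2) they converge in the moduli space with limit $\theta$. Hence a neighborhood $\cals_0$ of $a_0$ in $\cals$ lies in the image of a finite-dimensional Kuranishi chart at $A_0$. This image is Lipschitz for the $L^2$ distance between gauge orbits, so $\cals_0$ has finite covering dimension.

A bundle over a finite-dimensional metric space has a finite trivializing cover. Apply this to the base point bundle over $\cals_0\setminus\{a_0\}$, and use compactness away from $a_0$. We obtain open sets $O_1,\dots,O_g$, with union $\cals\setminus\{a_0\}$, over each of which the bundle is trivial. Repeating a set if necessary, take $g\ge2$. Over $O_j$ let $\sigma_j$ consist of the first two vectors of an orthonormal frame, multiplied by the distance to $\cals\setminus O_j$, and extend it by zero over $\cals$. On the space of connections modulo based gauge transformations, extend $\sigma_j$ by Tietze's theorem and average over $SO(3)$. This gives tests which are simultaneously degenerate at no point of $\cals$ except $a_0$.

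If the conclusion failed for some $\delta$, we could let $\tau\to\infty$ and $\zeta\to0$ and pass to a limit. The limit would be an instanton on $X_\infty$ of energy at most $\frac12-\delta$ at which every test is degenerate. It would have to be $A_0$, whose energy is $\frac12$.
\end{proof}

Whenever a rigid cap is given, we take the genus of $\Sigma$ to be this number $g$. It is important that $g$ does not depend on $\delta$.

\subsection{The contribution of the reducible instantons}\label{count}

Let $V$ be a connected negative definite cobordism from finitely many copies of $Y$ to $Y$, with $b_1(V)=0$. Put
$$\hat X=V\cup_Y X_\tau,\qquad M=\hat X\#Z,$$
where the sum is formed in $V$. Give $\hat X$ the bundle whose first Chern class is $e$ extended by zero, and give $M$ its sum with the bundle on $Z$. Let $\calm$ be the moduli space on $M$ with charge $\frac12$ and limit $\theta$ on every end. By (F1) its index is $6g-2$.

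Fix a copy $U\subset Z$ of $D^2\times\Sigma$, away from the neck, and a metric on $U$. A reducible connection on $U$ splits $E$ into line bundles whose degrees on $\Sigma$ differ by an odd number. By Chern-Weil theory and the Cauchy-Schwarz inequality, its energy is bounded below by a positive constant. Take any $\delta>0$ such that $2\delta$ is smaller than this constant and than $\delta_Y$, and take $\tau,\zeta$ from Lemma \ref{tests}.

We allow metrics on $M$ which agree with the chosen ones on $X_\tau$, on $U$ and on the ends. We allow perturbations whose values vanish on these sets, and which are so small that solutions of charge $\frac12$ have energy less than $\frac12+\delta$, also when the perturbation is scaled towards zero.

Let $\calk\subset\calm$ be the set where all the tests are $\zeta$-degenerate. A point of $\calk$ has energy less than $2\delta$ outside $X_\tau$. It is therefore irreducible on $U$, and decays uniformly along the ends. There is no bubbling, so {\em $\calk$ is compact and contains no reducibles}. The same holds over a path of allowed data.

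Small perturbations of finite rank make $\calm$ regular near $\calk$. The restriction on their support is harmless: a cokernel element which vanishes outside the forbidden sets satisfies $d_A^*\omega=0$, and so vanishes by unique continuation.

Each test defines a relative Chern class $c_2(\sigma_j)$ of $\ad E_x\otimes\C$, supported where the test is degenerate. Their product is supported in $\calk$, so we may define
$$n(M)=\big\langle c_2(\sigma_1)\cdots c_2(\sigma_g)\,\mu(\Sigma)^{g-1},[\calm]\big\rangle.$$
Any two sets of allowed data are joined by a path: scale the perturbations to zero and interpolate the metrics. Making the path regular near $\calk$ shows that $n(M)$ does not depend on the data.

\begin{prop}\label{nonzero}
$n(M)\ne0$.
\end{prop}

\begin{proof}
Let $\hat\calm$ be the moduli space on $\hat X$ with charge $\frac12$ and limits $\theta$. It has index $1$. As above, the subset $\hat\calk$ on which all tests are $\zeta$-degenerate is compact. It contains every reducible.

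Since $b_1(\hat X)=b^+(\hat X)=0$, the reducibles correspond to unordered splittings $L_1\oplus L_2$ for which $c=c_1(L_2)$ vanishes on the ends and $(e-2c)^2=-2$. This square is the sum of the squares of the restrictions to $X$ and to $V$. By rigidity, after possibly exchanging $L_1$ and $L_2$, we have $c|_X=0$ and $c|_V$ is torsion. Conversely, every torsion class vanishes on $X$. So the reducibles correspond exactly to the torsion classes in $H^2(\hat X)$ which vanish on the ends. Let $h\ge1$ be their number.

At a reducible, the real part of the deformation complex has $H^1=H^2=0$, and the complex part has complex index $1$. A small equivariant perturbation, vanishing on reducible connections and with values supported in $V$, makes the complex parts surjective. A further one makes $\hat\calm$ regular near the rest of $\hat\calk$. The based moduli space over a small neighborhood of $\hat\calk$ is then an oriented 4-manifold $B$ with an action of $SO(3)$. The action is free except on $h$ orbits, each a 2-sphere.

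The maximal torus has two fixed points on each of these orbits. Their tangent spaces are $\C\oplus\C$ with weights $\pm1$, so their equivariant Euler classes are $\pm t^2$, where $t$ generates $H^2(BSO(2))$. The two points of one orbit have the same sign, because they are exchanged by an element of the connected group $SO(3)$ which sends $t$ to $-t$.

Different orbits also have the same sign. To see this, close the ends of $\hat X$ with arbitrary compact 4-manifolds. Each class $c$ above is the Chern class of a flat line bundle which is trivial on the ends, so it extends to a torsion class. The assertion now follows from excision and (F5).

The product $\prod c_2(\sigma_j)$ is a compactly supported equivariant class on $B$. It restricts to $(-t^2)^g$ at each fixed point. The localization formula \cite{AB} gives
\begin{equation}\label{localize}
\int_B c_2(\sigma_1)\cdots c_2(\sigma_g)=\pm2h\,t^{2g-2}=\pm2h\,p_1^{g-1}\in H^*(BSO(3);\Q).
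\end{equation}

Now shrink the neck of $M=\hat X\#Z$. A sequence in $\calk$ has energy less than $2\delta$ on $Z$ and on the neck, so it subconverges to a point of $\hat\calk\times\caln$. By (F4), for a thin neck a neighborhood of $\calk$ in $\calm$ is the bundle
$$\widetilde\caln\times_{SO(3)}B\longrightarrow\caln.$$
Restriction to $\Sigma$ is close to this projection, so $\mu(\Sigma)$ is pulled back from $\caln$. The tests on a glued solution are within $\zeta$ of their values on its component in $B$. The linear homotopy between the two thus has compact common degeneracy locus, and does not change the product class. Integrating along the fiber and using \eqref{localize}, we find
$$n(M)=\pm2h\,\langle p_1^{g-1}\mu(\Sigma)^{g-1},[\caln]\rangle.$$
This is non-zero by (F6).
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{obstruction}
A rational homology sphere which has a rigid cap has no contraction.
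\end{theorem}

\begin{proof}
Suppose that $Y$ has a rigid cap $(X,e)$ and a contraction $W$. We make choices in the following order: the tests and $g$; then $\eta$ and $k$ from Lemma \ref{drop} and Proposition \ref{cycle}; then $\delta<\eta/3$, $\tau$ and $\zeta$ as in Section \ref{count}; and last of all $\epsilon$ and the perturbations.

Take $V=W_k$, and let $Q=X_\tau\,\natural\,(D^2\times\Sigma)$. This manifold has incoming boundary $Y^g$, and we place $X_\tau$ and $U$ in its interior. By repeated use of \eqref{slide}, $M$ is the union of $N^k$ copies of $P$, a tree of copies of $W^g$, and $Q$.

For a generator $b$ with $\ell(b)<\frac14$, consider solutions on $Q$ with limit $b$ and charge $\frac12-\kappa(b)$. They have index $6g-2+\deg b$, and energy less than $1$. Cut down by $g-1$ representatives of $\mu(\Sigma)$, and by the degeneracy loci of generic smooth sections within $\zeta$ of $\sigma_1,\dots,\sigma_g$. All these are taken to depend only on the restriction to the compact part of $Q$. When $\deg b=0$, let $\Phi(b)$ be the resulting count.

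Stretch all the necks $Y^g$ in $M$. The solutions counted by $n(M)$ lie in $\calk$, so in a limit each piece on a copy of $P$ has energy at most $2\delta$. Its limit therefore has level greater than $-\eta$. All pieces are regular, and the total cut-down index is zero. So each piece has index zero, after cutting down in the case of $Q$, and there are no non-constant trajectories on the necks. Conversely, all such collections of pieces glue. By the definition of $z_k$ and Proposition \ref{nonzero},
\begin{equation}\label{firstway}
\Phi(z_k)=\pm n(M)\ne0.
\end{equation}

We compute this number in a second way. Removing a ball from $X$ gives a cobordism $X^\circ$ from $Y$ to $S^3$, and
$$Q\cong(X^\circ)^g\cup_{S^1\times\Sigma}(D^2\times\Sigma).$$
By Proposition \ref{cycle}, $z_k$ is a cycle in the subcomplex spanned by the generators of level less than $\frac14$. So $\Phi(z_k)$ is independent of the metric, the small perturbation, the base point and the sections used on $Q$. Move all the constraints into $D^2\times\Sigma$, and stretch along $S^1\times\Sigma=(S^3)^g$. By (F3), $\Phi(z_k)$ is the value of a linear functional on $f(z_k)$, where
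$$f:C(Y^g)\to C((S^3)^g)$$
counts solutions on $(X^\circ)^g$ from $b$ to $c$ of charge $\frac12+\kappa(c)-\kappa(b)$. A connection of charge $\frac12$ on $X^\circ$ with trivial limits has index $1$. Hence, by (F1) and \eqref{slide}, $f$ has degree $4$.

Suppose that $b$ occurs in $z_k$ and $c$ occurs in $f(b)$. Every generator for $(S^3)^g$ is standard, and $\deg c=4$, so Lemma \ref{degrees}(2) gives $\ell(c)>\frac12-\epsilon$. Also $\ell(b)<\epsilon$. A solution from $b$ to $c$ therefore has energy less than $3\epsilon$, if the perturbations are small. If this happened for arbitrarily small $\epsilon$ and perturbations, we would obtain a flat connection on $(X^\circ)^g$, and hence on $X$. This is impossible, since $X$ is simply connected and $w_2(\ad E)\equiv e\not\equiv0$ mod $2$.

Thus $f(z_k)=0$ for suitable choices, and $\Phi(z_k)=0$. This contradicts \eqref{firstway}.
\end{proof}

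\subsection{Contractions from relations among surgeries}

Fix a knot $K$ and write $Y_r=S^3_r(K)$, with $Y_\infty=S^3$. The next lemma is a version of \cite[Lemma 2.6]{OS} which keeps track of the fundamental group.

\begin{lemma}\label{farey}
For slopes $0<r<s\le\infty$ there is a simply connected negative definite cobordism from $Y_r$ to $Y_s$.
\end{lemma}

\begin{proof}
The two slopes are joined by an increasing chain of Farey neighbors, so we may assume that $r=a/b$ and $s=c/d$ with $bc-ad=1$ and $a,c>0$. Let $\gamma_r=a\mu+b\lambda$ and $\gamma_s=c\mu+d\lambda$, where $\mu,\lambda$ are the meridian and longitude of $K$. Then $(\gamma_r,-\gamma_s)$ is a positively oriented meridian-longitude pair for the core of the surgery in $Y_r$. Attaching a 2-handle along the core with this framing gives a cobordism to $Y_s$.

We have $-\gamma_s=\frac1a\lambda-\frac ca\gamma_r$, and $\lambda$ bounds in the knot exterior. So the rational framing is $-c/a<0$, and the cobordism is negative definite. Its fundamental group is the quotient of the knot group by $\gamma_r$ and $\gamma_s$. These generate the peripheral subgroup, so the quotient is trivial.
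\end{proof}

\begin{prop}\label{relations}
Let $J$ be a set of positive rational numbers such that $Y_r$ has no contraction for $r\in J$. Then the $Y_r$, $r\in J$, are linearly independent in $\Theta^3_\Q/\cald$.
\end{prop}

\begin{proof}
Write $Y\le Y'$ if there is a negative definite cobordism from $Y$ to $Y'$. This is a preorder on $\Theta^3_\Q$ which is compatible with addition. Elements $D\in\cald$ satisfy $0\le D\le0$, and Lemma \ref{farey} gives $Y_r\le Y_s\le0$ for $0<r<s$.

Suppose that $\sum_{i=1}^nc_iY_{r_i}=D\in\cald$, where $r_1<\dots<r_n$ lie in $J$ and $c_1\ne0$. We may assume $c_1>0$. Choose a rational $s>r_1$ smaller than all the other $r_i$, and put $N=1+\sum_{c_i<0}|c_i|$. Then
$$N\,Y_s\ \le\ D+\sum_{c_i<0}|c_i|\,Y_{r_i}\ =\ \sum_{c_i>0}c_i\,Y_{r_i}\ \le\ Y_{r_1}.$$
So there is a connected negative definite cobordism from $N$ disjoint copies of $Y_s$ to $Y_{r_1}$. Surgery on circles forming a basis of its rational first homology makes $b_1=0$, and does not change the rational intersection form. Attach to each incoming component a simply connected negative definite cobordism from $Y_{r_1}$ to $Y_s$. The result is a contraction of $Y_{r_1}$, contrary to hypothesis.
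\end{proof}

\section{Seifert fibered surgeries}

Our rigid caps are plumbings. In this section we change the sign of their intersection forms, so that lattices are positive definite and adjacent vertices have product $-1$. We begin with an inequality for a single leg.

\begin{lemma}\label{chain}
Let $\Lambda$ be the lattice of a linear graph with vertices $v_1,\dots,v_n$ and weights $a_i\ge2$. Let $\omega\in\Lambda^*$ be the dual basis vector corresponding to $v_1$, and put $x=|\omega|^2$. If $\xi\in\Lambda^*$ and $y=\xi\cdot\omega$, then
$$|\xi|^2-y\ge\min\{|y|,|x-y|\}.$$
\end{lemma}

\begin{proof}
Put $\xi'=\omega-\xi$ and $y'=\xi'\cdot\omega=x-y$. Then $|\xi|^2-y=|\xi'|^2-y'$, so the inequality is clear if $y\le0$ or $y'\le0$. If it fails, therefore,
\begin{equation}\label{fails}
y,y'>0,\qquad|\xi|^2<2y,\qquad|\xi'|^2<2y'.
\end{equation}

Add a root vertex to the graph, and join it to each $v_i$ by enough edges to make the valence of $v_i$ equal to $a_i$. At least one edge joins the root to $v_1$. Write $\xi=\sum\phi_iv_i$, and regard $\phi$ as a function on the vertices which is zero at the root. For $I\subset\{1,\dots,n\}$ put
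$$J_\xi(I)=\sum_{i\in I}\xi\cdot v_i=\sum_{\text{edges from }i\in I\text{ to }j\notin I}(\phi_i-\phi_j).$$
The first expression shows that this is an integer. The second shows that, for $t>0$, it is positive on each maximal interval of the set $\{\phi>t\}$. Moreover
\begin{equation}\label{coarea}
|\xi|^2=\sum_{\text{edges}}(\phi_i-\phi_j)^2\ge\int_0^\infty J_\xi(\{\phi>t\})\,dt.
\end{equation}

Note that $\phi_1=y$. By \eqref{fails} and \eqref{coarea}, the integrand equals $1$ for some $t\in(0,y)$. Let $t_0$ be the supremum of these $t$. The set $\{\phi\ge t_0\}$ contains $1$ and has $J_\xi=1$, so it is a single interval $[1,j]$. In the same way we obtain an interval $[1,j']$ with $J_{\xi'}([1,j'])=1$. Since $J_\omega([1,j'])=1$, it follows that $J_\xi([1,j'])=0$. Thus $j'\ne j$, and by symmetry we may assume $j'<j$.

Now $\phi\ge t_0>0$ on $[1,j']$, and $v_1$ is joined to the root, so
$$0=J_\xi([1,j'])\ge\phi_{j'}-\phi_{j'+1}+\phi_1.$$
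Hence $\phi_{j'+1}\ge t_0+y$. The integrand in \eqref{coarea} is thus at least $1$ on $(0,t_0+y)$, and it is at least $2$ on $(t_0,y)$. This gives $|\xi|^2\ge(t_0+y)+(y-t_0)=2y$, contradicting \eqref{fails}.
\end{proof}

Let $x_1,x_2,x_3\in(0,1)$ be rational, with
$$\Delta=2-x_1-x_2-x_3>0.$$
Consider the star-shaped graph whose central vertex has weight $2$, and whose $i$th leg, read from the center, is the negative continued fraction expansion of $1/x_i$. The plumbing on this graph is simply connected and positive definite. Denote its boundary by $Y(x_1,x_2,x_3)$.

\begin{prop}\label{star}
If $x_i+x_j>1$ for all $i\ne j$, then $Y(x_1,x_2,x_3)$ has a rigid cap.
\end{prop}

\begin{proof}
Let $X$ be the plumbing with its orientation reversed. Then $H^2(X,\partial X)$ is the lattice $\Lambda$ of the graph, and $H^2(X)=\Lambda^*$. Let $e$ be the central vertex. Since
$$|e-2\xi|^2=2+4(|\xi|^2-\xi\cdot e),$$
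we must show that $|\xi|^2>\xi\cdot e$ for all $\xi\in\Lambda^*\setminus\{0,e\}$. This is clear if $\xi\cdot e\le0$. Replacing $\xi$ by $e-\xi$ settles the case $\xi\cdot e\ge2$. So assume $\xi\cdot e=1$.

Let $\Lambda_i$ be the lattice of the $i$th leg, and let $\omega_i\in\Lambda_i^*$ be as in Lemma \ref{chain}. Then $|\omega_i|^2=x_i$, and $e=e_0-\sum\omega_i$, where $e_0$ is orthogonal to the legs and $|e_0|^2=\Delta$. Write
$$\xi=\frac u\Delta\,e_0-\sum\xi_i,\qquad u\in\Q,\quad\xi_i\in\Lambda_i^*,\qquad y_i=\xi_i\cdot\omega_i.$$
Then $u+\sum y_i=1$. Let $I$ be the set of $i$ with $|x_i-y_i|<|y_i|$, and put $x_I=\sum_{i\in I}x_i$. Lemma \ref{chain} and the triangle inequality give
$$|\xi|^2-1=\frac{u(u-\Delta)}\Delta+\sum(|\xi_i|^2-y_i)\ \ge\ \frac{u(u-\Delta)}\Delta+|1-x_I-u|.$$
The right side is positive if $u\notin[0,\Delta]$.

By hypothesis, $1-x_I<0$ if $|I|\ge2$, and $1-x_I>\Delta$ if $|I|\le1$. So for $u\in[0,\Delta]$ we have
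$$|1-x_I-u|>\min\{u,\Delta-u\}\ge\frac{u(\Delta-u)}\Delta,$$
and again $|\xi|^2>1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $m=m(p,q)$, and note that $m<pq-1$. By \cite[Lemma 4.4]{OS}, for $0<r<pq-1$ we have $S^3_r(T_{p,q})=Y(x_1,x_2,x_3)$, where
$$x_1=\frac{q^*}p,\qquad x_2=\frac{p^*}q,\qquad x_3=1-\frac1{pq-r}.$$
Since $qq^*+pp^*=pq+1$, we have $x_1+x_2=1+\frac1{pq}$ and $\Delta=\frac1{pq-r}-\frac1{pq}>0$. The inequalities $x_1+x_3>1$ and $x_2+x_3>1$ say that $pq-r$ exceeds $p/q^*$ and $q/p^*$. They hold exactly when $r<m$. Proposition \ref{star}, Theorem \ref{obstruction} and Proposition \ref{relations} now give the linear independence.

When $r=m$, either $x_1+x_3=1$ or $x_2+x_3=1$. By symmetry assume the former. Deleting a pair of complementary legs, and lowering the central weight by one, preserves the rational homology cobordism class \cite[Section 6]{AG}. Hence $S^3_m(T_{p,q})$ is cobordant to $1-x_2$ surgery on the unknot, and lies in $\cald$. For $r>m$, Lemma \ref{farey} gives $0\le S^3_m(T_{p,q})\le S^3_r(T_{p,q})\le0$, so these surgeries lie in $\cald$ too.

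Finally, if $r<0$ then $-S^3_r(T_{p,q})$ is a positive surgery on the left-handed torus knot. It bounds a positive definite manifold by Lemma \ref{farey}, and a negative definite one by \cite[Theorem 1]{OS}.
\end{proof}

If $q=p+1$, then $m(p,q)=p^2$ and $1-x_2=\frac1{p+1}$. So the surgery at the endpoint is cobordant to $S^3$, as stated in the introduction.

To compare with \cite[Theorem 3.3]{HK}, reverse the orientations there and take $1<p<q$. The hypothesis on $n_1$ in that theorem implies that its slopes satisfy $d/n_k<pq-\frac{pq}{p+1}$. Since $p^*\ge2$, both $p/q^*\le p$ and $q/p^*\le q/2$ are at most $\frac{pq}{p+1}$. All these slopes are therefore less than $m(p,q)$.

\section{Surgeries on other knots}

For a general knot we replace the rigid cap by a vanishing result in framed instanton homology. In this section $g=1$, so that $Y^1=Y\#T^3$.

The group $I^\sharp(Y)$ is the fixed set of an involution of degree $4$ on the $\Z/8$-graded Floer homology of $Y^1$. For a cobordism $V$, the map $I^\sharp(V)$ is the restriction of the map induced by $V^1$ \cite{Scaduto}, \cite[Section 2]{BS1}. A homogeneous class and its image under the involution have different degrees. Hence, if $I^\sharp(V)=0$, then $V^1$ induces zero on the whole Floer homology.

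\begin{lemma}\label{vanishing}
If $0<r\le\nu^\sharp(K)$, there is a simply connected negative definite cobordism $V$ from $S^3_r(K)$ to $S^3$ such that $I^\sharp(V)=0$, the bundle on $V$ being trivial.
\end{lemma}

\begin{proof}
Put $n=\nu^\sharp(K)$. By Lemma \ref{farey} and functoriality it suffices to treat $r=n$. Baldwin and Sivek show that $n$ is odd, and that for all integers $j$
$$\dim I^\sharp(S^3_j(K),\gamma)=r_0(K)+|j-n|.$$
Here $r_0(K)$ is a constant, and $\gamma$ is any multicurve specifying the bundle. See \cite[Theorem 1.1]{BS1} for the trivial bundle, and \cite[Theorem 1.2 and Section 1.3]{BS2} for the parity and the independence of $\gamma$; the case $j=0$ uses $n\ne0$.

Let $\mu$ be a meridian of $K$. For $\gamma=\emptyset$ and for $\gamma=\mu$ there is an exact triangle \cite[Sections 3.3 and 7.5]{Scaduto}
$$I^\sharp(S^3,\gamma)\to I^\sharp(S^3_{n-1}(K),\gamma\cup\mu)\to I^\sharp(S^3_n(K),\gamma)\to I^\sharp(S^3,\gamma).$$
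As $I^\sharp(S^3)$ is one-dimensional, the dimension formula forces the last map to vanish. That map is induced by the 2-handle cobordism $V$, with the bundle given by the union of $[0,1]\times\gamma$ and a surface independent of $\gamma$. The annulus $[0,1]\times\mu$ meets a capped Seifert surface once, so it generates $H_2(V,\partial V;\Z/2)=\Z/2$. For one of the two choices of $\gamma$, the $SO(3)$ bundle on $V$ is therefore trivial. Both ends are $\Z/2$ homology spheres, so for this choice the map is $I^\sharp(V)$, up to sign and isomorphisms of the two groups.
\end{proof}

\begin{prop}\label{framed}
Let $V$ be a simply connected negative definite cobordism from $Y$ to $S^3$ with $I^\sharp(V)=0$. Then $Y$ has no contraction.
\end{prop}

\begin{proof}
Suppose that $W$ is a contraction, and take $\eta$, $k$ and $z_k$ as in Proposition \ref{cycle}. Let $X$ be $\overline{\C P}{}^2$ with a ball removed, let $H\subset X$ be the exceptional sphere, and let $e$ be its dual class. We repeat the count of Section \ref{count} for
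$$\hat X=W_k\cup V\cup X_\tau,\qquad M=\hat X\#(S^2\times T^2),$$
with charge $\frac14$ in place of $\frac12$, and with $\delta<\eta/3$.

Every finite energy instanton on $X_\infty$ has energy congruent to $\frac14$ mod $\Z$. By the limiting argument of Lemma \ref{tests}, for large $\tau$ every instanton on $X_\tau$ has energy greater than $\frac14-\delta$. So no tests are needed. For allowed data the entire moduli space $\calm$ on $M$ is compact and has no reducibles. Its index is $2$, and the number $n(M)=\langle\mu(H),[\calm]\rangle$ is independent of the data.

The moduli space on $\hat X$ has index $-1$. Since $\pm e$ are the only shortest vectors of $e+2H^2(X)$, its reducibles again correspond to the $h\ge1$ torsion classes which vanish on the ends. Their complex deformation operators have index zero. After a small perturbation they are regular, and there are no irreducible solutions. The based moduli space is then a union of $h$ two-spheres. These restrict to $X$ with the same splitting, and they are coherently oriented by (F5), as in Proposition \ref{nonzero}. So $\mu(H)$ takes the same value on each of them, a non-zero multiple of $\langle e,H\rangle$ \cite[Section 5.1]{DK}. Since $\caln$ is a point, (F4) identifies $\calm$ with this based moduli space when the neck is thin. Hence $n(M)\ne0$.

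On the other hand, $M$ is the union of $N^k$ copies of $P$, a tree of copies of $W^1$, the cobordism $V^1$, and $X_\tau\,\natural\,(D^2\times T^2)$. Stretch the necks as in the proof of \eqref{firstway}. This expresses $n(M)$ as the value of a linear functional on $v(z_k)$, where $v:C(Y^1)\to C(T^3)$ is the chain map of $V^1$. As $z_k$ is a cycle and $I^\sharp(V)=0$, the chain $v(z_k)$ is a boundary. The bundle on $T^3$ has two flat connections, both non-degenerate, whose degrees differ by $4$ mod $8$. So $C(T^3)$ has zero differential, and $v(z_k)=0$. Thus $n(M)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Lemma \ref{vanishing} and Proposition \ref{framed}, $S^3_r(K)$ has no contraction when $0<r\le\nu^\sharp(K)$. Apply Proposition \ref{relations}.
\end{proof}

The range in Theorem 2 is not sharp: for the trefoil it is $(0,1]$, while Theorem 1 gives $(0,4)$.

\end{document}
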